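\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{A Short Proof of the $5/12$ Bound on the Density of a Vertex Identifying Code
for the Infinite Hexagonal Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $D$ of vertices of a graph is a vertex identifying code if the closed neighborhoods of
the vertices meet $D$ in non-empty, pairwise different sets. In 2011, Cukierman and Yu proved,
by a long analysis of the components of $D$ and their surroundings, that every such code for the
infinite hexagonal grid has density at least $\frac{5}{12}$. We give a short, self-contained
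proof that needs no computer. It moves charge from the vertices to the faces, after which only
one kind of face is deficient, and a parity argument finds the charge that such a face lacks.
\end{abstract}

\section{Introduction}

Vertex identifying codes were introduced by Karpovsky, Chakrabarty and Levitin \cite{karpovsky}
in 1998 as a model for locating a fault in a network of processors. Some processors carry a
detector, which raises an alarm when that processor or an adjacent one fails. The detectors are
to be placed so that any single failure is noticed and can be located from the set of alarms.
Write $N[v]$ for the set consisting of a vertex $v$ and its neighbors.

\begin{definition}
\label{code def}
A set $D$ of vertices of a graph $G$ is a {\bf vertex identifying code} if the sets
$N[v]\cap D$, for $v\in V(G)$, are non-empty and pairwise distinct.
\end{definition}

In an infinite grid, the size of a code is measured by its density. Fix a vertex, and let $B_k$
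be the set of vertices within distance $k$ of it. The density of $D$ is
\begin{equation}
\sigma(D,G)=\limsup_{k\to\infty}\frac{|D\cap B_k|}{|B_k|},
\end{equation}
and $\sigma_0(G)$ denotes the minimum density of a vertex identifying code for $G$.

This minimum is $1/4$ for the triangular grid \cite{karpovsky} and $7/20$ for the square grid
\cite{cohen1999,benhaim}. For the hexagonal grid, $G_H$, it is unknown. The lower bound $2/5$
of \cite{karpovsky} was raised to $16/39$ in 2000 by Cohen et al.\ \cite{cohen2000}, to $12/29$
in 2009 by Cranston and Yu \cite{cranston}, and to $5/12$ in 2011 by Cukierman and Yu
\cite{cukierman}. In a 2014 manuscript, Stolee \cite{stolee} obtained
$23/55\approx 0.41818$ from discharging rules generated and checked by computer. Recent
accounts \cite{hudry,sampaio} list $5/12\approx 0.41667$ as the established bound and refer to
that manuscript separately. In the other direction, Salo and T\"orm\"a \cite{salo} lowered the
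upper bound $3/7$ of \cite{cohen2000} to $53/126\approx 0.42063$.

This paper gives a new proof of the theorem of Cukierman and Yu.

\begin{theorem}
\label{theorem}
Every vertex identifying code for the infinite hexagonal grid has density at least $5/12$.
\end{theorem}

The proof in \cite{cukierman} has seven discharging rules (sixteen, counting their parts) and
twenty structural lemmas, and it examines the possible shapes of components of $D$ with up to
six vertices. The proof below has four rules and two lemmas, and it never considers the shape
of a component. It relies on no earlier result, but it borrows several ideas. The language of
clusters and the facts in Section \ref{general} come from \cite{cranston,cukierman}, and the
last case of Lemma \ref{anchor lem} uses a forcing argument found in both papers (see
\cite[Lemma 1]{cranston}). The idea of exchanging charge between a vertex and its faces,
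according to the local pattern of the code, is taken from Stolee \cite{stolee}. The new
ingredients are an explicit small set of such exchanges and the parity argument that
completes it.

Section \ref{sketch} outlines the proof. Sections \ref{general} and \ref{terminology} contain
the basic facts and the terminology. The two lemmas are stated in Section \ref{lemmas}, applied
in Section \ref{mainresult}, and proved in Section \ref{deferred}. Throughout, $D$ is a vertex
identifying code for $G_H$.

\section{Sketch of the Proof}
\label{sketch}

Give each vertex in $D$ a charge of $42=72(1-\frac5{12})$, each other vertex a charge of
$-30=-72\cdot\frac5{12}$, and each face a charge of $0$. It is enough to move the charge
locally so that nothing is left negative.

Rule 1 sends charge from the vertices in $D$ to their neighbors outside $D$. Rule 2 settles the
balance of every vertex with its three faces. A face can meet $D$ in only thirteen ways, up to
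symmetry, and one line of arithmetic for each shows that the only negative faces are the
\emph{poor} faces (Definition \ref{poor def}), which have charge $-6$.

A poor face contains three isolated vertices of $D$. If one of these has a neighbor with three
neighbors in $D$, then Rule 3 supplies the missing charge. Otherwise, exactly three of the six
surrounding faces have a certain property. These six faces fall naturally into three pairs, so
in some pair exactly one face has the property. In or beside that pair we find a \emph{rich}
face (Definition \ref{rich def}), which pays the $6$ by Rule 4.

\section{General Structural Properties}
\label{general}

\begin{definition}
The components of the subgraph induced by $D$ are the {\bf clusters}. A {\bf $k$-cluster} has
exactly $k$ vertices, and a {\bf $3^+$-cluster} has at least three. We identify a $1$-cluster
with its vertex. The {\bf degree} of a vertex in $D$ is its number of neighbors in $D$, and a
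{\bf leaf} is a vertex in $D$ of degree $1$.
\end{definition}

\begin{definition}
A vertex outside $D$ is a {\bf private}, {\bf one-half} or {\bf one-third} vertex if it has
exactly one, two or three neighbors in $D$, respectively.
\end{definition}

\begin{proposition}
\label{basic prop}
\leavevmode
\begin{itemize}
\item[(i)] Every vertex outside $D$ is a private, one-half or one-third vertex.
\item[(ii)] No cluster has exactly two vertices.
\item[(iii)] A vertex in $D$ has at most one private neighbor, and a $1$-cluster has none.
\end{itemize}
\end{proposition}

\begin{proof}
Part (i) holds because $N[v]\cap D$ is never empty. If $\{v,w\}$ were a cluster, then
$N[v]\cap D=N[w]\cap D$; this proves (ii). For $v\in D$, at most one vertex $w$ satisfies
$N[w]\cap D=\{v\}$. Every private neighbor of $v$ does so, and so does $v$ itself if it is a
$1$-cluster. This proves (iii).
\end{proof}

\section{Terminology and Notations}
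\label{terminology}

We write $1$ for a vertex in $D$ and $0$ for a vertex outside $D$.

\begin{definition}
The {\bf type} of a face is the cyclic word formed by its six vertices, up to rotation and
reflection. If $v$ lies on a face $F$, then the {\bf corner} of $F$ at $v$ is the word formed
by the three consecutive vertices of $F$ centered at $v$, up to reversal.
\end{definition}

\begin{definition}
A vertex in $D$ is {\bf closed} if it has degree $2$ and its neighbor outside $D$ is not
private.
\end{definition}

\begin{definition}
\label{poor def}
A face is {\bf poor} if its vertices are alternately $1$-clusters and one-half vertices.
\end{definition}

\begin{definition}
\label{rich def}
A face is {\bf rich} if
\begin{itemize}
\item[(a)] it has type $100000$, or it has type $101000$ and contains exactly one $1$-cluster;
or
\item[(b)] it has type $111100$, or it has type $110100$ and contains a closed vertex.
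\end{itemize}
If a face $F$ satisfies (b) and contains exactly one private vertex, then the {\bf anchor} of
$F$ is the neighbor of that vertex which is not on $F$. The {\bf anchor} of any other rich face
is the $1$-cluster on it, if there is one.
\end{definition}

A rich face contains at most one $1$-cluster, so it has at most one anchor.

\section{Structural Lemmas}
\label{lemmas}

Both lemmas are proved in Section \ref{deferred}.

\begin{lemma}
\label{poor lem}
\leavevmode
\begin{itemize}
\item[(i)] Each vertex lies on at most one poor face.
\item[(ii)] If a $1$-cluster $v$ on a poor face is adjacent to a one-third vertex $o$, then
each of the two faces containing the edge $vo$ has type $101000$ or $110100$, and its only
corner $101$ is at $o$.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{anchor lem}
Let $T$ be a poor face. If no $1$-cluster on $T$ is adjacent to a one-third vertex, then $T$
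contains the anchor of a rich face.
\end{lemma}

\section{Proof of Theorem \ref{theorem}}
\label{mainresult}

Initially each vertex in $D$ has charge $42$, each other vertex has charge $-30$, and each face
has charge $0$. We apply the following rules in order. Sending a negative amount means taking
charge.

\begin{enumerate}
\item A $1$-cluster sends $14$ to each neighbor. A vertex in a $3^+$-cluster sends $32$ to its
private neighbor, if it has one, and $20$ to every other neighbor outside $D$.

\item Each vertex $v$ sends the following amount to each face $F$ containing it.
\begin{center}
\begin{tabular}{c|l}
Corner of $F$ at $v$ & Amount\\ \hline
$001$ or $010$ & $0$\\
$000$ & $2$\\
$111$ & $8$\\
$011$ & $-5$ if $v$ is a leaf; \ $7$ if $v$ is closed; \ $1$ otherwise\\
$101$ & $-2+6j$ if $v$ is a one-half vertex; \ $4+3j$ if $v$ is a one-third vertex
\end{tabular}
\end{center}
In the last row, $j\in\{0,1,2\}$ is the number of neighbors of $v$ on $F$ that lie in
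$3^+$-clusters.

\item If a $1$-cluster $v$ on a poor face $T$ is adjacent to a one-third vertex $o$, then each
of the two faces containing the edge $vo$ sends $3$ to $T$.

\item If the anchor of a rich face $F$ lies on a poor face $T$, then $F$ sends $6$ to $T$.
\end{enumerate}

For a vertex or face $x$, let $f_n(x)$ be its charge after Rule $n$, and let $f(x)=f_4(x)$.

\begin{claim}
\label{vertex claim}
For every vertex $v$, $f(v)\geq 0$.
\end{claim}

\begin{proof}
Only Rules 1 and 2 change the charge of a vertex. By Proposition \ref{basic prop}, the table
below covers every vertex; $J$ is the number of neighbors of $v$ in $3^+$-clusters. The entry
for a leaf uses that it has at most one private neighbor. The entry for a private vertex uses
that its neighbor in $D$ lies in a $3^+$-cluster.
\begin{center}
\begin{tabular}{l|l|l|l}
$v$ & $f_1(v)$ & Corners at $v$ & Total sent by Rule 2\\ \hline
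$1$-cluster & $42-3\cdot14=0$ & $010,\ 010,\ 010$ & $0$\\
leaf & $\geq 42-32-20=-10$ & $010,\ 011,\ 011$ & $-5-5=-10$\\
degree $2$, not closed & $42-32=10$ & $111,\ 011,\ 011$ & $8+1+1=10$\\
closed & $42-20=22$ & $111,\ 011,\ 011$ & $8+7+7=22$\\
degree $3$ & $42$ & $111,\ 111,\ 111$ & $24$\\
private & $-30+32=2$ & $000,\ 001,\ 001$ & $2$\\
one-half & $-30+2\cdot14+6J=-2+6J$ & $101,\ 001,\ 001$ & $-2+6J$\\
one-third & $-30+3\cdot14+6J=12+6J$ & $101,\ 101,\ 101$ & $3\cdot4+3\cdot2J=12+6J$
\end{tabular}
\end{center}
In the last row, each neighbor of $v$ lies on two of the three faces at $v$, so the three
values of $j$ sum to $2J$. In every row, $f_1(v)$ is at least the total sent.
\end{proof}

\begin{claim}
\label{face claim}
A poor face $F$ has $f_2(F)=-6$, a rich face has $f_2(F)\geq 6$, and every other face has
$f_2(F)\geq0$.
\end{claim}

\begin{proof}
We group the amounts that a face receives by Rule 2.
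\begin{itemize}
\item A maximal run of two $1$'s does not consist of two leaves (Proposition
\ref{basic prop}(ii)). So it contributes at least $-5+1=-4$, and at least $-5+7=2$ if it
contains a closed vertex.
\item A maximal run of three, four or five $1$'s contributes at least $-2$, $6$ or $14$,
respectively, since each end gives at least $-5$ and each inner vertex gives $8$.
\item A corner $101$ contributes $-2$ if it is at a one-half vertex between two $1$-clusters,
and at least $4$ otherwise.
\item A corner $000$ contributes $2$, and the corners $001$ and $010$ contribute nothing.
\end{itemize}
This gives the following bounds for twelve of the thirteen types.
\begin{center}
\begin{tabular}{c|l||c|l||c|l}
Type & $f_2(F)\geq$ & Type & $f_2(F)\geq$ & Type & $f_2(F)\geq$\\ \hline
$000000$ & $6\cdot2=12$ & $100100$ & $0$       & $111010$ & $-2+4+4=6$\\
$100000$ & $3\cdot2=6$  & $111000$ & $-2+2=0$  & $110110$ & $-4+4-4+4=0$\\
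$110000$ & $-4+2+2=0$   & $110100$ & $-4+4=0$  & $111110$ & $14+4=18$\\
$101000$ & $-2+2=0$     & $111100$ & $6$       & $111111$ & $6\cdot8=48$
\end{tabular}
\end{center}
For a rich face of type $101000$ the bound improves to $4+2=6$, and for a rich face of type
$110100$ it improves to $2+4=6$. The remaining type is $101010$. If such a face is poor, then
its charge is $3\cdot(-2)=-6$. If not, then its charge is at least $4-2-2=0$.
\end{proof}

\begin{claim}
\label{nonpoor claim}
For every face $F$ that is not poor, $f(F)\geq0$.
\end{claim}

\begin{proof}
By Lemma \ref{poor lem}(i), Rule 4 costs a rich face at most $6$, and it costs other faces
nothing. So Claim \ref{face claim} suffices unless $F$ sends charge by Rule 3.

Suppose it does. By Lemma \ref{poor lem}(ii), $F$ has type $101000$ or $110100$, and its only
corner $101$ is at a one-third vertex $o$. Let $j$ be the number of neighbors of $o$ on $F$
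that lie in $3^+$-clusters. The other $2-j$ are $1$-clusters, and each lies on at most one poor
face. So $F$ receives $4+3j$ from $o$ by Rule 2 and sends at most $3(2-j)$ by Rule 3. The net
amount is at least $-2+6j$, which is what $F$ would have received from a one-half vertex.
Therefore the bounds computed for these two types in Claim \ref{face claim} still hold after
Rule 3. That is, $f_3(F)\geq0$, and $f_3(F)\geq6$ if $F$ is rich. Hence $f(F)\geq0$.
\end{proof}

\begin{claim}
\label{poor claim}
For every poor face $T$, $f(T)\geq0$.
\end{claim}

\begin{proof}
We have $f_2(T)=-6$. Since $T$ has type $101010$, it sends nothing by Rule 3 (Lemma
\ref{poor lem}(ii)) or by Rule 4. If some $1$-cluster on $T$ is adjacent to a one-third vertex,
then $T$ receives $3+3$ by Rule 3. Otherwise, $T$ receives at least $6$ by Rule 4 (Lemma
\ref{anchor lem}).
\end{proof}

To finish, let $X_k$ consist of the vertices of $B_k$ and the faces that meet $B_k$. The total
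initial charge of $X_k$ is $72|D\cap B_k|-30|B_k|$. Its total final charge is non-negative by
Claims \ref{vertex claim}, \ref{nonpoor claim} and \ref{poor claim}. Each transfer moves a
bounded amount over a bounded distance, and each vertex or face takes part in a bounded number
of transfers. Exactly $3i$ vertices lie at distance $i\geq1$ from a given vertex of $G_H$, so
the charge entering $X_k$ from outside is $O(k)$, while $|B_k|=1+\frac32k(k+1)$. Therefore
\begin{equation}
\frac{|D\cap B_k|}{|B_k|}\geq\frac{30}{72}-O\!\left(\frac1k\right),
\end{equation}
and $\sigma(D,G_H)\geq 5/12$. \qed

\section{Deferred Proofs}
\label{deferred}

Let $T$ be a poor face. Each edge of $T$ joins a $1$-cluster $v$ to a one-half vertex $m$. We
call the other face containing this edge a {\bf side face} of $T$ at $v$, and we list its
vertices in cyclic order as
\begin{equation}
\label{side}
v,\ m,\ s,\ y,\ z,\ o .
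\end{equation}
Thus $s$ and $o$ are the neighbors of $m$ and $v$, respectively, that are not on $T$ (see
Figure \ref{sidefaces}). Neither $s$ nor $o$ is in $D$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[x=0.866cm,y=0.5cm]
\draw (0,2)--(1,3)--(1,5)--(0,6)--(-1,5)--(-1,3)--cycle;
\draw (0,2)--(0,0);
\draw (1,3)--(2,2)--(2,0)--(1,-1);
\draw (-1,3)--(-2,2)--(-2,0)--(-1,-1);
\draw (0,0)--(1,-1)--(1,-3)--(0,-4)--(-1,-3)--(-1,-1)--cycle;
\foreach \p in {(1,3),(-1,3),(0,6),(2,0)} \fill \p circle (3pt);
\foreach \p in {(0,2),(0,0),(1,5),(-1,5),(2,2),(-2,2),(-2,0)}
  \filldraw[fill=white] \p circle (3pt);
\node at (0,4.3) {$T$};
\node at (1,1) {$F$};
\node at (-1,1) {$F'$};
\node at (0,-2.3) {$F''$};
\node[above=3pt] at (0,2) {$m$};
\node[below=3pt] at (0,0) {$s$};
\node[above right=1pt] at (1,3) {$v$};
\node[above left=1pt] at (-1,3) {$v'$};
\node[right=3pt] at (2,2) {$o$};
\node[left=3pt] at (-2,2) {$o'$};
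\node[right=3pt] at (2,0) {$z$};
\node[left=3pt] at (-2,0) {$z'$};
\node[below right] at (1,-1) {$y$};
\node[below left] at (-1,-1) {$y'$};
\node[right] at (1,-3) {$u$};
\node[left] at (-1,-3) {$t$};
\node[below] at (0,-4) {$r$};
\end{tikzpicture}
\end{center}
\caption{The faces in the proof of Lemma \ref{anchor lem}. Black vertices belong to $D$, white
vertices do not, and the rest depend on the case.}
\label{sidefaces}
\end{figure}

\begin{proof}[Proof of Lemma \ref{poor lem}]
(i) Two distinct faces with a common vertex have a common edge. If both are poor, then one end
of this edge is a one-half vertex $m$, and both faces contain the path formed by $m$ and its
two neighbors in $D$. But a path on three vertices lies on only one face.

(ii) The vertex $o$ is not on the poor face, so the faces containing $vo$ are the two side
faces at $v$. In each of them $z\in D$, because $o$ is a one-third vertex. So (\ref{side})
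reads $100010$ or $100110$. These words have types $101000$ and $110100$, and in both the only
corner $101$ is at $o$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{anchor lem}]
Call a side face of $T$ \emph{marked} if its vertex $z$ is in $D$. Consider a $1$-cluster $v$
on $T$ and its neighbor $o$. By Proposition \ref{basic prop}(iii) and the hypothesis, $o$ is a
one-half vertex. Its two neighbors other than $v$ are the vertices $z$ of the two side faces at
$v$, so exactly one of these two faces is marked. Hence exactly three of the six side faces are
marked.

The six side faces also form three pairs, the two faces of a pair sharing an edge $ms$. Since
three is odd, some pair has exactly one marked face. Write this pair as
$$F=(v,m,s,y,z,o),\qquad F'=(v',m,s,y',z',o'),\qquad\text{where } z\in D \text{ and } z'\notin D,$$
as in Figure \ref{sidefaces}. There are four cases.

\medskip
\emph{Case 1: $y'\notin D$.} Then $F'$ has type $100000$, so it is rich with anchor $v'$.

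\medskip
\emph{Case 2: $y'\in D$ and $y\in D$.} Then $F$ has type $110100$, and none of $m$, $s$ and $o$
is private. Since $\{y,z\}$ is not a cluster, one of $y$ and $z$ has degree $2$. Its neighbor
outside $D$ is $s$ or $o$, so it is closed. Thus $F$ is rich and contains no private vertex, so
its anchor is $v$.

\medskip
\emph{Case 3: $y'\in D$, $y\notin D$, and $z$ is not a $1$-cluster.} Then $F$ has type $101000$
and $v$ is its only $1$-cluster, so it is rich with anchor $v$.

\medskip
\emph{Case 4: $y'\in D$, $y\notin D$, and $z$ is a $1$-cluster.} Let $F''=(y',t,r,u,y,s)$ be
the third face at $s$. We use Proposition \ref{basic prop}(iii) twice. First, $y$ is adjacent
to the $1$-cluster $z$, so it is not private; as $s\notin D$, this forces $u\in D$. Second, $s$
is a private neighbor of $y'$, so $y'$ is not a $1$-cluster; as $s,z'\notin D$, this forces
$t\in D$, and $y'$ is a leaf.

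If $r\in D$, then $F''$ has type $111100$. If $r\notin D$, then $F''$ has type $110100$. In
that case $t$ has degree $2$, since $\{y',t\}$ is not a cluster, and $r$ is not private, since
it is adjacent to $t$ and $u$; so $t$ is closed. Either way, $F''$ satisfies Definition
\ref{rich def}(b) and $s$ is its only private vertex. So $F''$ is rich with anchor $m$.

\medskip
In every case the anchor is one of $v$, $v'$ and $m$, all of which lie on $T$.
\end{proof}

\end{document}
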